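\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\kb}{\overline{k}}
\newcommand{\kab}{\overline{\kappa}}
\newcommand{\wP}{\widetilde{P}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\cdef}[1]{\textbf{#1}}
\DeclareMathOperator{\GL}{GL}
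\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Genus 3 curves whose twists have Sato--Tate groups $E_6$ and $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a smooth plane section of a smooth cubic surface $S$ over a number field. The lines through a moving point of $E$ which touch $S$ elsewhere form a genus $3$ curve over the function field of $E$. Under an explicit genericity hypothesis, we prove a Sato--Tate law for the unramified twists of this curve over large finite fields. The group is $E_6$, $F_4$ or $\Spin(8)\rtimes\mZ/3\mZ$, according as $E$ passes through $0$, $1$ or $3$ Eckardt points of $S$. In the case of $F_4$, every twist has analytic rank at least $2$. We construct the predicted rational points by applying an exceptional Jordan product to the graph of Frobenius, and deduce that $100\%$ of the twists have algebraic and analytic rank exactly $2$.
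\end{abstract}
\maketitle

\section{Introduction}

In this paper, we exhibit genus $3$ curves whose twists are governed by exceptional Lie groups, and we use these groups to produce rational points. In particular, we find a genus $3$ Jacobian over the function field of an elliptic curve over $\mQ$ whose reduction modulo every large prime acquires Mordell--Weil rank
\[
(2+o(1))\,d
\]
over a sequence of unramified covers of degree $d\to\infty$.

We set up the problem in \S\ref{sub:problem} and review earlier work in \S\ref{sub:progress}. The curves are introduced in \S\ref{sub:curves}, and the results are stated in \S\ref{sub:main}.

\subsection{The Sato--Tate problem for a family of twists}\label{sub:problem}
Let $E$ be an elliptic curve over a number field $k$, let $C$ be a curve over $k(E)$, and let $J$ be its Jacobian. Spread these out over $R=\mathcal{O}_k[1/N]$, with $N$ sufficiently divisible. Throughout, $\kappa$ denotes a finite field which is an $R$-algebra, and $q=\#\kappa$. In limits $q\to\infty$, the characteristic may be fixed or may vary.

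The Lang isogeny $1-\Fr$ is an \'etale cover $E'\to E_\kappa$ with Galois group $E(\kappa)$. A character $\chi$ of $E(\kappa)$ is therefore an unramified Galois character of $\kappa(E)$. The $L$-function of the \cdef{twist} of $C$ by $\chi$ is the product over closed points
\[
L(C,\chi,T)=\prod_{x\in E_\kappa}\det\left(1-\chi(x)\,T^{\deg x}\Fr_x \bigm| H^1(C)^{I_x}\right)^{-1}.
\]
For our curves it is a polynomial whose reciprocal roots have absolute value $q$. Put $\overline{L}(C,\chi,T)=L(C,\chi,T/q)$.

We call a compact group $K\subset \mathrm{U}(n)$ a \cdef{Sato--Tate group of the twists} of $C$ if there are conjugacy classes $\theta_\chi$ in $K$ with $\det(1-T\theta_\chi)=\overline{L}(C,\chi,T)$ which, as $\chi$ ranges over the characters of $E(\kappa)$ and $q\to\infty$, become equidistributed for the Haar measure.

Let $r_{\mathrm{an}}(\chi)$ be the order of vanishing of $\overline{L}(C,\chi,T)$ at $T=1$, and let $r(\chi)$ be the multiplicity of $\chi$ in $J(\kappa(E'))\otimes\mC$. One always has Tate's inequality $r(\chi)\le r_{\mathrm{an}}(\chi)$, and the conjecture of Birch and Swinnerton-Dyer predicts equality; see \cite{UlmerSurvey}.

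\subsection{Progress on Sato--Tate groups of twists}\label{sub:progress}
Over number fields, the Sato--Tate groups of abelian surfaces and threefolds are the subject of \cite{FKRS} and \cite{FKS}. Fit\'e and Sutherland \cite{FS} in genus $2$, and Arora, Cantoral-Farf\'an, Landesman, Lombardo and Morrow \cite{ACLLM} in genus $3$, determined a single compact group controlling all twists of a given curve by its automorphisms. We ask the analogous question for twists by characters over a function field.

In this setting the usual answer is a classical group \cite{KatzTwisted,KatzMellin}. Katz \cite{KatzElliptic} developed the equidistribution theory for characters of an elliptic curve, and found curves $C$ of genus $1$ for which the group is $G_2$. Kr\"amer \cite{Kramer} discovered that the Fano surface of a cubic threefold has convolution group $E_6$. Forey, Fres\'an and Kowalski \cite{FFK} studied the associated sums over characters of the five-dimensional intermediate Jacobian, and Kr\"amer, Litt and Maculan \cite{KLM} used the Fano surface to construct local systems with monodromy $E_6$. We know of no earlier curve whose twists have group $E_6$ or $F_4$.

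Large Mordell--Weil ranks in towers of function fields were obtained by Ulmer \cite{Ulmer02,Ulmer07} and Berger \cite{Berger}. There the Birch and Swinnerton-Dyer conjecture is available because the relevant surfaces are dominated by products of curves.

\subsection{The curve of tangent lines}\label{sub:curves}
Let $S\subset\mP^3_k$ be a smooth cubic surface with equation $\Phi=0$, and let $E$ be a smooth section of $S$ by a plane $h=0$. For $t\in E$, choose coordinates $(z:x_1:x_2:x_3)$ with $t=(1:0:0:0)$, and write $\Phi=z^2\Phi_1(x)+z\Phi_2(x)+\Phi_3(x)$. The lines through $t$ whose two residual intersections with $S$ coincide form the plane quartic
\[
C_t\colon\ \Phi_2^2=4\Phi_1\Phi_3 .
\]
From now on, $C$ is the curve over $k(E)$ obtained by taking $t$ to be the generic point.

Each of the $27$ lines $L\subset S$ meets $E$ in one point $t_L$. A point of $S$ lies on at most three lines, and is an \cdef{Eckardt point} if it lies on three. Let $e$ be the number of Eckardt points on $E$. We shall see that $e\in\{0,1,3,9\}$.

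\begin{defn}
The pair $(S,E)$ is \cdef{admissible} if, over $\kb$, the following hold.
\begin{enumerate}
\item No point of $E$ lies on exactly two lines, and $e\ne9$.
\item If $e=0$, then the identity is the only map $t\mapsto c\pm t$ which permutes the $27$ points $t_L$.
\end{enumerate}
\end{defn}

Admissible pairs over $\mQ$ with $e=0,1,3$ are given in \S\ref{sec:examples}. If $e>0$, we assume that the Eckardt points on $E$ are $k$-rational and take one of them as the origin. For $e=3$ they are then $0,\eta,-\eta$, with $\eta$ of order $3$. If $e=0$, our statements hold after a finite extension of $k$ and for a suitable origin.

\subsection{Main results}\label{sub:main}
Set
\[
G_0=E_6\ \text{(simply connected)},\qquad G_1=F_4,\qquad G_3=\Spin(8)\rtimes\mZ/3\mZ,
\]
where $\mZ/3\mZ$ acts by triality. We let $G_e$ act through an irreducible representation $V$ of dimension $27-e$. For $G_3$, this is the sum of the three $8$-dimensional representations of $\Spin(8)$.

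\begin{thmx}\label{thm:ST}
Let $(S,E)$ be admissible. The compact form of $G_e$, acting on $V$, is a Sato--Tate group of the twists of $C$. More precisely, for each nontrivial irreducible representation $\xi$ of $G_e$,
\[
\frac{1}{\#E(\kappa)}\sum_\chi \tr\xi(\theta_\chi)=O_\xi(q^{-1/2}).
\]
\end{thmx}

\begin{thmx}\label{thm:rank}
Let $(S,E)$ be admissible. Put $\rho(\chi)=2$ if $e=1$, or if $e=3$ and $\chi(\eta)\neq1$. Put $\rho(\chi)=0$ otherwise.
\begin{enumerate}
\item For every $\kappa$ and every $\chi$, we have $r_{\mathrm{an}}(\chi)\ge\rho(\chi)$.
\item The proportion of $\chi$ with $r(\chi)=r_{\mathrm{an}}(\chi)=\rho(\chi)$ tends to $1$ as $q\to\infty$.
\item The ratio $\operatorname{rank} J(\kappa(E'))/\#E(\kappa)$ tends to $0$, $2$ or $4/3$, according as $e=0$, $1$ or $3$.
\end{enumerate}
\end{thmx}

\begin{remark}[Finding the points]
For $e=1$, the double zero is caused by the two-dimensional zero weight space of $V$, and is invisible to the sign of the functional equation. To construct points, we show that a piece of the cohomology of a surface is an Albert algebra whose product is induced by algebraic cycles. The graphs of the powers of Frobenius are algebraic classes in the tensor square of this algebra. Multiplying out gives divisor classes, and these span the zero weight space.
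\end{remark}

\begin{remark}
Our theorems concern averages over twists. They do not prove the generalized Sato--Tate conjecture for any new curve over a number field. We also do not prove $r(\chi)=r_{\mathrm{an}}(\chi)$ for the remaining characters, of density zero. The upper bound $E_6$ is taken from Kr\"amer's theorem. What is new is the determination of the groups for the curves $C$, and the construction of the points.
\end{remark}

\subsection{Organization}
In \S\ref{sec:background}, we recall convolution groups and the Albert algebra. In \S\ref{sec:monodromy}, we study the monodromy of $C$. In \S\ref{sec:threefold}, we relate $C$ to a cubic threefold and compute its convolution group. Theorem~\ref{thm:ST} is proved in \S\ref{sec:ST}, and Theorem~\ref{thm:rank} in \S\ref{sec:points}. Examples and moments are collected in \S\ref{sec:examples}.

\section{Background}\label{sec:background}

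Fix a prime $\ell$ and an isomorphism $\Ql\cong\mC$. Frobenius means geometric Frobenius.

\subsection{Convolution groups}
Let $A$ be an abelian variety over an algebraically closed field of characteristic zero, or over $\kab$. The convolution $M*M'$ of two complexes is the direct image of $M\boxtimes M'$ under the sum map. All our complexes are of geometric origin, and are direct sums of shifted simple perverse sheaves by the decomposition theorem \cite{BBD}. We write $\eu(M)$ for the Euler characteristic, $\mathbb{D}$ for Verdier duality, and $\delta_c$ for the skyscraper sheaf at $c$. A complex is \cdef{negligible} if all its simple summands have Euler characteristic zero.

\begin{theorem}[Kr\"amer--Weissauer \cite{KW}; see also \cite{KatzElliptic}]\label{thm:KW}
Modulo negligible summands, semisimple perverse sheaves form a neutral Tannakian category under convolution. The unit is $\delta_0$, the dual of $M$ is $M^\vee=[-1]^*\mathbb{D}M$, and the dimension of $M$ is $\eu(M)$. The objects of dimension one are the $\delta_c$.
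\end{theorem}

The \cdef{convolution group} $G(M)$ is the reductive group of the subcategory generated by $M$. A \cdef{word} in $M$ is a convolution of copies of $M$ and $M^\vee$.

\begin{lemma}\label{lem:fibre}
Let $\cL$ be a rank one local system with $H^i(A,M\otimes\cL)=0$ for $i\ne0$.
\begin{enumerate}
\item If $X$ is a summand of a word in $M$, then $H^*(A,X\otimes\cL)$ is concentrated in degree zero, and it vanishes if $X$ is negligible. The functor $\omega_\cL(X)=H^0(A,X\otimes\cL)$ is a fibre functor.
\item If $A$, $M$ and $\cL$ are defined over a subfield, then the Galois action on $\omega_\cL(M)$ normalizes $G(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pullback of $\cL$ under the sum map is $\cL\boxtimes\cL$, so (1) follows from the K\"unneth formula. Galois conjugation preserves the $\delta_0$-isotypic part of the perverse cohomology of each word. It therefore preserves the $G(M)$-invariants in each tensor space built from $\omega_\cL(M)$. A reductive group is determined by its invariants, which gives (2).
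\end{proof}

Suppose now that $A$ is an elliptic curve. By the Grothendieck--Ogg--Shafarevich formula, the negligible simple objects are the shifted rank one local systems. If $M$ has no such summand, then every $\cL$ satisfies the hypothesis of Lemma~\ref{lem:fibre}. It follows that each word $X$ in $M$ is perverse and has no negligible summand. In particular,
\begin{equation}\label{eq:invariants}
\Hom(\delta_0,X)\xrightarrow{\ \sim\ }\omega_\cL(X)^{G(M)}\qquad\text{for every }\cL .
\end{equation}

\begin{lemma}\label{lem:components}
Let $G$ be a convolution group on an elliptic curve. Let $V$ be an irreducible representation of $G$, corresponding to a simple perverse sheaf $P$.
\begin{enumerate}
\item The dimension of $\End_{G^0}(V)$ is the number of points $c$ with $P*\delta_c\cong P$.
\item If $V$ is irreducible and self-dual for the derived group $D$ of $G^0$, then $P^\vee\cong P*\delta_c$ for some $c$.
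\end{enumerate}
\end{lemma}
\begin{proof}
We first check that an irreducible representation of $G/G^0$ corresponds to some $\delta_c$; this is a special case of a theorem of Weissauer \cite{Weissauer}. Write $\rk$ for the generic rank. The Grothendieck--Ogg--Shafarevich formula gives $\rk(X*Y)=\rk(X)\eu(Y)+\eu(X)\rk(Y)$, so that $\rk(X^{*n})=n\rk(X)\eu(X)^{n-1}$. If $G$ acts on $X$ through a finite group, then only finitely many simple objects occur in the $X^{*n}$, and hence $\rk(X^{*n})=O(\eu(X)^n)$. Thus $\rk(X)=0$, as claimed.

So $\End_{G^0}(V)$ is a sum of characters $\delta_c$. By Schur's lemma, $\delta_c$ occurs in $\End(V)$ once if $P*\delta_c\cong P$, and otherwise not at all. In the first case $\delta_c$ has finite order, as one sees by taking determinants, so it is trivial on $G^0$. This proves (1). For (2), note that $\Hom_D(V,V^\vee)$ is a one-dimensional representation of $G$.
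\end{proof}

\subsection{The Albert algebra}\label{sub:albert}
We use the following standard facts \cite{Jacobson,SV}. Let $H$ be the simply connected group $E_6$, acting on a $27$-dimensional representation $W$. It is the stabilizer in $\GL(W)$ of a cubic form $\Nm$, and its invariants in $W^{\otimes3}$ form a line. Its normalizer is $\hH=H\cdot\mathbb{G}_m$. An involution in $H$ has trace $3$ or $-5$ on $W$.

The group $\hH$ has three nonzero orbits on $W$. If $w\neq0$ and $\Nm(w)=0$, the stabilizer of $w$ lies in a proper parabolic subgroup. If $\Nm(w)\ne0$, scale $\Nm$ so that $\Nm(w)=1$. Then $W$ is an Albert algebra, with product $\circ$, unit $w$ and norm $\Nm$, and the stabilizer of $w$ is its automorphism group $F_4$. Viewing $\Nm$ as a symmetric trilinear form, the trace $\Tr$ of the algebra satisfies
\begin{equation}\label{eq:jordan}
\begin{gathered}
\Tr(x)=3\Nm(w,w,x),\qquad \Tr(x^2)=\Tr(x)^2-6\Nm(w,x,x),\\
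6\Nm(x)=2\Tr(x^3)-3\Tr(x^2)\Tr(x)+\Tr(x)^3 .
\end{gathered}
\end{equation}
The form $\langle x,y\rangle=\Tr(x\circ y)$ is nondegenerate, and it identifies the $H$-invariant line in $W^{\otimes3}$ with the line spanned by $\Nm$. The form $\langle x\circ y,z\rangle$ is symmetric.

A \cdef{frame} is a triple of orthogonal primitive idempotents $f_1,f_2,f_3$ with sum $w$. It gives an orthogonal Peirce decomposition $W=\langle f_1,f_2,f_3\rangle\oplus W_1\oplus W_2\oplus W_3$, with $\dim W_i=8$ and
\begin{equation}\label{eq:peirce}
x\circ y=\tfrac12\langle x,y\rangle\,(w-f_i)\qquad(x,y\in W_i).
\end{equation}
The subgroup of $F_4$ fixing each $f_i$ is $\Spin(8)$, acting on the $W_i$ by its three $8$-dimensional representations. It contains a maximal torus of $F_4$. The stabilizer of the span of the $f_i$ is $\Spin(8)\rtimes S_3$.

\begin{lemma}\label{lem:eigenspace}
Every eigenspace on $W$ of a non-scalar semisimple element $s\in\hH$ has dimension at most $21$.
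\end{lemma}
\begin{proof}
Some root $\alpha$ has $\alpha(s)\neq1$, and the weights of $W$ contain six disjoint pairs $\{\mu,\mu+\alpha\}$.
\end{proof}

\section{The monodromy of the curve of tangent lines}\label{sec:monodromy}

The goal of this section is Proposition~\ref{prop:simple}, which says that the monodromy of $C$ is irreducible. We work over $\kb\subset\mC$, and refer to \cite[Chapters 8 and 9]{Dolgachev} for the classical geometry.

Let $X_t$ be the blow-up of $S$ at $t$, with exceptional curve $\Xi$. Projection from $t$ is a morphism $X_t\to\mP^2$. It contracts exactly the strict transforms of the lines through $t$, which are disjoint $(-2)$-curves. The resulting surface is the double plane branched along $C_t$. Hence $C_t$ has one node for each line through $t$, and no other singularity.

\begin{lemma}\label{lem:eckardt}
Let $t\in E$ be an Eckardt point.
\begin{enumerate}
\item The curve $C_t$ is the union of a line and a smooth cubic, meeting at the three points which correspond to the lines through $t$.
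\item There is an involution $\sigma_t$ of $S$ which preserves every plane through $t$ and acts on $E$ by $t'\mapsto 2t-t'$.
\item The Eckardt points on $E$ form a coset of a subgroup of $E[3]$.
\end{enumerate}
\end{lemma}
\begin{proof}
At an Eckardt point, $\Phi_1$ divides $\Phi_2$. After completing the square we have $\Phi=z^2\Phi_1+\Phi_3$, and $\Phi_3$ is nonsingular because $S$ is. This gives (1). For (2), take $z\mapsto -z$; it induces a nontrivial involution of $E$ fixing $t$. The tangent line to $E$ at $t$ meets $S$ only at $t$, so $t$ is a flex of $E$. Thus the Eckardt points on $E$ form a set of flexes closed under $(t,t')\mapsto 2t-t'$, which gives (3).
\end{proof}

Assume from now on that $(S,E)$ is admissible.

\begin{lemma}\label{lem:sixer}
There are six pairwise skew lines $L_1,\dots,L_6$ on $S$ such that each $t_{L_i}$ lies on no other line.
\end{lemma}
\begin{proof}
We must avoid the $3e$ lines through the Eckardt points on $E$. It suffices to present $S$ as a blow-up of six points of the plane so that these lines are among the lines $c_{ij}$ joining two of the points. We can then take the six exceptional curves.

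For $e=1$ this is possible because the Weyl group is transitive on tritangent planes. Let $e=3$, and let $L$ be a line through $0$. It meets exactly one line $L'$ through $\eta$. The plane containing $L$ and $L'$ is stable under $\sigma_0$, so its third line is $\sigma_0(L')$, which passes through $-\eta$. The nine lines are therefore those of a Steiner trihedral pair. The Weyl group is transitive on such pairs, so we may label the nine lines $c_{ij}$ with $i\le3<j$.
\end{proof}

Let $j\colon U\hookrightarrow E$ be the complement of the points $t_L$, and let $\cF$ be the rank six local system on $U$ with fibres $H^1(C_t,\Ql)$. Define
\[
P=j_*\cF(1)[1],\qquad \wP=P\oplus\bigoplus_{t\text{ Eckardt}}\delta_t ,
\]
the sum being over the Eckardt points on $E$. These are perverse sheaves defined over $k$. They are pure of weight zero, and $\mathbb{D}P\cong P$. Recall that the \cdef{drop} of $\cF$ at a point is the codimension of the invariants of the local monodromy.

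\begin{prop}\label{prop:simple}
The sheaf $P$ is geometrically simple. The drop of $\cF$ is $2$ at the Eckardt points and $1$ at the other points $t_L$. Hence $\eu(P)=27-e$ and $\eu(\wP)=27$.
\end{prop}
\begin{proof}
For a nodal fibre, the drop is the first Betti number of the dual graph. This gives the drops, and their sum is $(27-3e)+2e$.

Fix $b\in U(\mC)$, and choose paths from $b$ to the six points $t_{L_i}$ of Lemma~\ref{lem:sixer}. Let $\gamma_i\subset C_b$ be the vanishing cycles. Each $\gamma_i$ bounds a vanishing disc in $\mP^2$ whose interior misses $C_b$. The preimage of this disc in $X_b$ is the vanishing sphere of the node of the double plane. The surfaces $X_t$ form a smooth family resolving that node, with constant second homology. So the class of the sphere is, up to sign, the class $L_i-\Xi$ of the $(-2)$-curve.

Put two of the discs in general position. An interior intersection point gives two intersection points of the spheres, and a point of $\gamma_i\cap\gamma_{i'}$ gives one. Therefore
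\[
\gamma_i\cdot\gamma_{i'}\equiv(L_i-\Xi)\cdot(L_{i'}-\Xi)=-1\pmod 2\qquad(i\ne i').
\]
The $6\times6$ matrix with zeros on the diagonal and ones elsewhere is invertible modulo $2$. So the $\gamma_i$ form a basis of $H_1(C_b,\mC)$.

By the Picard--Lefschetz formula, the monodromy group contains maps $x\mapsto x+m_i(x\cdot\gamma_i)\gamma_i$ with $m_i\ne0$. A nonzero invariant subspace is not orthogonal to every $\gamma_i$, so it contains one of them. Since $\gamma_i\cdot\gamma_{i'}\ne0$, it then contains them all.
\end{proof}

\section{The right threefold}\label{sec:threefold}

In this section we compute $G(\wP)$; the answer is Proposition~\ref{prop:group}. We bound it from above using the cubic threefold
\[
Y\colon\ \Phi+u^2h=0\qquad\text{in }\mP^4 .
\]
The Jacobian criterion shows that $Y$ is smooth, because $S$ and $E$ are. Let $F$ be its Fano surface of lines. The fibration of $F$ over $E$ used below was studied by Roulleau \cite{Roulleau}.

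\begin{theorem}\label{thm:fano}
Let $F$ be the Fano surface of a smooth complex cubic threefold.
\begin{enumerate}
\item \textup{(\cite{CG,Beauville})} The surface $F$ is smooth and irreducible, with Euler characteristic $27$. The map $\bigwedge^2H^0(\Omega^1_F)\to H^0(\Omega^2_F)$ is an isomorphism. The Albanese map $a\colon F\to A$ is an embedding into an abelian fivefold.
\item \textup{(\cite{Kramer})} Let $\delta_F=a_*\Ql[2]$. The derived group $H$ of $G(\delta_F)^0$ is $E_6$, acting by a $27$-dimensional irreducible representation. In particular $G(\delta_F)\subset\hH$.
\end{enumerate}
\end{theorem}

Let $F^\circ\subset F$ be the open set of lines missing the point $(0:0:0:0:1)$. Such a line is the graph $u=\lambda$ of a linear form on a line $m\subset\mP^3$, subject to
\[
\Phi|_m=-\lambda^2\,h|_m .
\]
Since $E$ contains no line, $m$ is not in the plane $h=0$. So $m$ meets this plane at a point $t\in E$, and $m\in C_t$. Conversely, each pair $(t,m)$ with $m\in C_t$ and $m\not\subset\{h=0\}$ arises in this way, and determines $\lambda$ up to sign. Thus $F^\circ$ is a finite double cover of a dense open subset of the total space of the family $C_t$. Its deck transformation is $\iota\colon u\mapsto-u$. As $F$ is smooth and $E$ has genus one, the map to $E$ extends to a morphism $\varphi\colon F\to E$. Put $Q=R\varphi_*\Ql(1)[2]$.

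\begin{prop}\label{prop:Q}
Over $\kb$, the complex $Q$ is the sum of $\wP$ and a negligible complex. The inclusion of $\wP$ in ${}^pH^0(Q)$ is defined over $k$, and each summand $\delta_t$ is given by the class of a divisor in $\varphi^{-1}(t)$.
\end{prop}
\begin{proof}
By the statement on $1$-forms in Theorem~\ref{thm:fano}, the surface $F$ has no dominant map to a curve of genus at least two. So the Stein factorization of $\varphi$ is \'etale over $E$. Hence ${}^pH^{-1}(Q)$ and its dual ${}^pH^{1}(Q)$ are negligible, and $\eu({}^pH^0(Q))=27$.

The generic fibre of $\varphi$ is a double cover of $C$. Pullback therefore embeds $P$ in ${}^pH^0(Q)$.

Let $t\in E$ be an Eckardt point. Let $Z_t$ be the sum of the components of $\varphi^{-1}(t)$ which dominate the line in $C_t$. It is a divisor defined over $k$. Above a node of $C_t$ we have $\lambda=0$, so the double cover has a single point there. Thus $Z_t$ meets a component of $\varphi^{-1}(t)$ which dominates the cubic in $C_t$. By Zariski's lemma, $Z_t^2<0$. The class of $Z_t$ defines morphisms $\delta_t\to Q\to\delta_t$ whose composite is multiplication by $Z_t^2$, so $\delta_t$ is a summand of $Q$.

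Since $\eu(\wP)=27$, all remaining summands are negligible.
\end{proof}

Call a rank one local system $\cL$ on $E_{\kb}$ \cdef{good} if no shift of $\cL$ or $\cL^{-1}$ is a summand of $Q$. All but finitely many $\cL$ are good, and good ones are nontrivial. For good $\cL$, the cohomology of $\varphi^*\cL$ is concentrated in degree two, and
\begin{equation}\label{eq:W}
\omega_\cL(\wP)=H^2(F_{\kb},\varphi^*\cL)(1).
\end{equation}
The line joining $(0:0:0:0:1)$ to the origin of $E$ is a $k$-point of $F$, which we use to define $a$. Then $\varphi$ is a translate of $\pi\circ a$ for a homomorphism $\pi\colon A\to E$. So, up to a one-dimensional factor, \eqref{eq:W} is $\omega_{\pi^*\cL}(\delta_F)$. By Lemma~\ref{lem:fibre}, the group $\hH$ acts on it.

\begin{lemma}\label{lem:upper}
For good $\cL$, we have $G(\wP)\subset\hH$ in $\GL(\omega_\cL(\wP))$. If $\cL$ is defined over an extension of $k$, then the absolute Galois group of that extension acts through $\hH$.
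\end{lemma}
\begin{proof}
The functor $R\pi_*$ commutes with convolution and duality. Let $X$ be a negligible summand of a word in $\delta_F$. By Lemma~\ref{lem:fibre}(1), we have $H^*(E,R\pi_*X\otimes\cL)=0$, so $R\pi_*X$ is negligible. Thus $R\pi_*$ induces a tensor functor from the category generated by $\delta_F$ to the one generated by $R\pi_*\delta_F$, compatible with the fibre functors. This gives $G(R\pi_*\delta_F)\subset G(\delta_F)$. Modulo negligible summands, $\wP$ is a translate of $R\pi_*\delta_F$, and translation changes the group only by scalars. This proves the first claim. The second follows from Lemma~\ref{lem:fibre}(2), because $\hH$ is the normalizer of $H$.
\end{proof}

\subsection{Reduction modulo primes}\label{sub:reduction}
We take $N$ divisible by $6\ell$, and so divisible that the following hold over $R$. The varieties $S$, $E$ and $F$ have smooth models. The maps $\varphi$ and $\sigma_t$, the double cover of $C$ and the decomposition of Proposition~\ref{prop:Q} spread out. The complement of $U$ is \'etale over $R$, and admissibility persists in every fibre. Finally, $\#E(\kappa)$ always exceeds the number of $\cL$ which are not good.

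Then $\cF$ is tame. Hence $\wP$ is universally locally acyclic over $R$, the formation of $j_*\cF$ commutes with reduction, and Proposition~\ref{prop:simple} holds over $\kab$. Nearby cycles commute with external products and with proper direct images, hence with convolution. They give an inclusion $G(\wP_{\kab})\subset G(\wP_{\kb})$.

\begin{prop}\label{prop:group}
We have $G(\wP_{\kab})=G(\wP_{\kb})=G_e$, for a suitable origin if $e=0$. If $e>0$, a vector $w$ spanning the summand $\delta_0$ has $\Nm(w)\ne0$. If $e=3$, the three summands $\delta_t$ together span a frame.
\end{prop}
\begin{proof}
Let $G\subset\hH$ be either of the two groups. Write $W$ for the representation given by $\wP$. It is the sum of the irreducible representation $V$ given by $P$ and $e$ characters.

\underline{The case $e=0$.} The singular points of $P$ are the $t_L$, and those of $P^\vee=[-1]^*P$ are the $-t_L$. By admissibility and Lemma~\ref{lem:components}, the derived group $D\subset H$ of $G^0$ acts irreducibly on $W$, and $W$ is not self-dual for $D$.

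Among simple groups of rank at most six, the only non-self-dual irreducible representations of dimension $3$, $9$ or $27$ are the $3$-dimensional ones of $\SL(3)$ and the $27$-dimensional ones of $E_6$. So either $D=H$, or $D$ has a factor $\SL(3)$ acting by nine copies of a $3$-dimensional representation. In the second case $\operatorname{diag}(1,-1,-1)$ would be an involution in $H$ of trace $-9$, which is impossible. Thus $H\subset G\subset\hH$.

The line of $H$-invariants in $W^{\otimes3}$ is a character $\delta_c$ of $G(\wP_{\kb})$. Translating $P$ by $c'$ replaces $c$ by $c+3c'$. We may therefore choose the origin so that $c=0$. Then both groups equal $H$.

\underline{The case $e>0$.} Here $G$ fixes $w$. If $\Nm(w)=0$, the reductive group $G$ lies in a proper Levi subgroup of $\hH$. It then commutes with a non-scalar semisimple element of $\hH$. This element acts on $V$ by a scalar, and $\dim V\ge24$, contradicting Lemma~\ref{lem:eigenspace}. So $\Nm(w)\ne0$ and $G\subset F_4$.

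A translation preserving $P$ must permute the points of drop $2$, which are the Eckardt points. Conversely, the products $\sigma_t\sigma_0$ show that translation by an Eckardt point preserves $P$. Hence $\dim\End_{G^0}(V)=e$ by Lemma~\ref{lem:components}.

Suppose $e=1$. Then $G^0$ acts irreducibly on $V$, and its centre is trivial by Lemma~\ref{lem:eigenspace}. Since $26=2\cdot13$, a non-simple $G^0$ would have a factor $\SL(2)$ with nontrivial centre. So $G^0$ is simple and adjoint. The only simple groups of rank at most four with an irreducible representation of dimension $26$ are $\SL(2)$, acting faithfully, and $F_4$. Thus $G=F_4$.

Suppose $e=3$. By Clifford's theorem, $V$ is a sum of three pairwise non-isomorphic irreducible representations of $G^0$, each of dimension $8$. So $W^{G^0}$ is the span of the three $\delta_t$. It is a unital Jordan subalgebra with nondegenerate trace form, hence is semisimple. It is not the simple Jordan algebra of dimension three: the unit of that algebra is the sum of two idempotents exchanged by an inner automorphism, whereas $w$ has odd rank $3$ in $W$. So it is spanned by a frame, and $G^0\subset\Spin(8)$.

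A proper connected irreducible subgroup of $\SO(8)$ is $\PGL(3)$, or $\Spin(7)$, or lies in $\Sp(2)\otimes\Sp(4)$. The first has only one irreducible representation of dimension $8$. Triality carries the other two into $\SO(7)$ and $\SO(3)\times\SO(5)$, which are reducible. Thus $G^0=\Spin(8)$. Finally, $G$ acts on the span of the frame by $\delta_0\oplus\delta_\eta\oplus\delta_{-\eta}$, so its image in $S_3$ has order three.
\end{proof}

\section{Proving Sato--Tate for the twists}\label{sec:ST}

In this section we prove Theorem~\ref{thm:ST}. We first show that Frobenius lies in $G_e$, and then follow the method of Katz \cite{KatzMellin,KatzElliptic}.

Let $\cL_\chi$ be the local system on $E_\kappa$ attached to $\chi$, and put
\[
V_\chi=H^0(E_{\kab},P\otimes\cL_\chi),\qquad W_\chi=H^0(E_{\kab},\wP\otimes\cL_\chi).
\]
Write $\Fr_\chi$ for the Frobenius on $W_\chi$. It acts by $\chi(t)$ on the line given by $\delta_t$. By the trace formula, $\overline{L}(C,\chi,T)=\det(1-T\Fr_\chi\mid V_\chi)$. By Deligne \cite{Deligne}, the eigenvalues of $\Fr_\chi$ have absolute value $1$.

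Let $\mathcal{O}$ be the complete discrete valuation ring, unramified over $R$, with residue field $\kappa$. The Lang isogeny is \'etale, so it lifts to an isogeny onto $E_{\mathcal{O}}$ with the same constant kernel. Hence $\cL_\chi$ lifts to characteristic zero. By local acyclicity, $W_\chi$ can be computed on the generic fibre, compatibly with the Galois action and with the convolution groups. We call $\chi$ \cdef{good} if the lift of $\cL_\chi$ is good. Distinct characters give geometrically distinct local systems, so the number of $\chi$ which are not good is bounded independently of $\kappa$.

\begin{lemma}\label{lem:frob}
After a further extension of $k$ of degree at most two when $e=0$, we have $\Fr_\chi\in G_e$ for all $\kappa$ and $\chi$. Moreover, Frobenius acts trivially on $\Hom(\delta_0,X)$ for every word $X$ in $\wP_{\kab}$.
\end{lemma}
\begin{proof}
The isomorphism \eqref{eq:invariants} commutes with Frobenius. So the first assertion for a single $\chi$ implies the second assertion, and the second implies the first for all $\chi$.

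Let $e=0$. The group $\Gal(\kb/k)$ acts on the line $\Hom(\delta_0,P^{*3})$ by a character $\varepsilon$. Since $P^{*3}$ is Verdier self-dual, this line is isomorphic to $\Hom(P^{*3},\delta_0)$, which is its dual. Thus $\varepsilon^2=1$, and we extend $k$ to make $\varepsilon$ trivial. Then $\Fr_\chi$ fixes the $H$-invariant tensor in $W_\chi^{\otimes3}$, and so lies in $H$.

Let $e>0$, and take $\chi$ good. By Lemma~\ref{lem:upper}, we have $\Fr_\chi\in\hH$. It fixes $w$, so it lies in $F_4$. If $e=3$, it also preserves the span of the frame, and acts there with eigenvalues $1,\chi(\eta),\chi(-\eta)$. So its image in $S_3$ has order dividing three.
\end{proof}

The semisimple part of $\Fr_\chi$ has eigenvalues of absolute value $1$. It therefore defines a conjugacy class $\theta_\chi$ in the compact form of $G_e$. For $e=3$, this class lies in the identity component exactly when $\chi(\eta)=1$.

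\begin{proof}[Proof of Theorem~\ref{thm:ST}]
Let $\xi$ be a nontrivial irreducible representation of $G_e$. By Proposition~\ref{prop:group}, it corresponds to a simple summand $P_\xi\not\cong\delta_0$ of a word $X$ in $\wP_{\kab}$. The length $n$ of $X$ depends only on $\xi$. By Lemma~\ref{lem:frob}, Frobenius acts trivially on $\End(X)=\Hom(\delta_0,X*X^\vee)$. So $P_\xi$ is a summand of $X$ over $\kappa$, and is pure of weight zero. The trace formula gives
\[
\tr\xi(\theta_\chi)=\sum_{t\in E(\kappa)}\chi(t)\tr(\Fr\mid (P_\xi)_t).
\]
The average over $\chi$ is thus $\tr(\Fr\mid (P_\xi)_0)$.

If $P_\xi$ is a skyscraper, its stalk at the origin vanishes. Otherwise it is a shifted middle extension. Its stalk then lies in degree $-1$, has weights at most $-1$, and has dimension at most $\rk(X)=6n\cdot27^{n-1}$. This proves the estimate, and equidistribution follows from the Peter--Weyl theorem.
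\end{proof}

\section{Constructing rational points}\label{sec:points}

The goal of this section is to prove Theorem~\ref{thm:rank}. The main step is Proposition~\ref{prop:classes}.

Until \S\ref{sub:completing}, assume that $e>0$ and that $\chi$ is good. Let $F'=F_\kappa\times_{E_\kappa}E'$, a smooth projective surface with an action of $E(\kappa)$. By \eqref{eq:W} and smooth proper base change, $W_\chi$ is an entire isotypic component of $H^*(F'_{\kab})(1)$. Poincar\'e duality identifies $W_\chi^\vee$ with $W_{\chi^{-1}}$. Hence a tensor product of $n$ copies of $W_\chi$ or $W_\chi^\vee$ is an entire isotypic component of the cohomology of $(F')^n$.

Call a tensor \cdef{algebraic} if it is a $\Ql$-linear combination of classes of algebraic cycles over $\kab$. Tensor products and contractions of algebraic tensors are algebraic. The unit $w$ is algebraic by Proposition~\ref{prop:Q}. So is $\Fr_\chi$, being a multiple of the isotypic part of the graph of the Frobenius endomorphism of $F'$.

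\begin{lemma}\label{lem:cubic}
The norm $\Nm\in(W_\chi^\vee)^{\otimes3}$ and the $H$-invariant tensor in $W_\chi^{\otimes3}$ are algebraic.
\end{lemma}
\begin{proof}
Algebraic classes specialize to algebraic classes, so we may argue with the lift $\cL$ of $\cL_\chi$ in characteristic zero. Let $s\colon F^3\to A$ be the sum map, so that $\delta_F^{*3}=Rs_*\Ql[6]$. The line of $H$-invariants in the third tensor power is a character of $G(\delta_F)$. By Theorem~\ref{thm:KW}, it corresponds to a summand $\delta_z$ of $\delta_F^{*3}$. Up to scalars, the two tensors are obtained by applying $\omega_{\pi^*\cL}$ to the inclusion and the projection of this summand.

Put $Z=s^{-1}(z)$. By adjunction,
\[
\Hom(\delta_z,\delta_F^{*3})=H^6_Z(F^3),\qquad \Hom(\delta_F^{*3},\delta_z)=H^6(Z)^\vee .
\]
We claim that $\dim Z\le3$. Since $a$ is an embedding, the projection of $Z$ to the first two factors is injective. If it were surjective, then $a(F)+a(F)$ would be a surface. Then $F$ would be an abelian surface, which it is not.

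Both spaces above are therefore spanned by the three-dimensional components of $Z$. The local system $s^*\pi^*\cL$ is trivial on $Z$. After twisting by it and pulling back to the \'etale cover, the two tensors become linear combinations of the classes of components of the preimage of $Z$.
\end{proof}

\begin{lemma}\label{lem:jordan}
The Jordan product on $W_\chi$ is algebraic. So is the tensor $\sum_j u_j\otimes u_j$, where $(u_j)$ is an orthonormal basis for the trace form.
\end{lemma}
\begin{proof}
By \eqref{eq:jordan} and Lemma~\ref{lem:cubic}, the forms $\Tr(x)$, $\langle x,y\rangle$ and $\langle x\circ y,z\rangle$ are algebraic. Contract the invariant tensor in $W_\chi^{\otimes3}$ with $\Tr$. By \S\ref{sub:albert} and the second formula of \eqref{eq:jordan}, the result is a nonzero multiple of $w\otimes w-\sum_ju_j\otimes u_j$. This proves the second claim. The first follows from $x\circ y=\sum_j\langle x\circ y,u_j\rangle u_j$.
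\end{proof}

\begin{prop}\label{prop:classes}
Suppose that $\Fr_\chi$ has at least $17$ simple eigenvalues on $W_\chi$. Then $W_\chi$ has a frame consisting of algebraic classes fixed by Frobenius.
\end{prop}
\begin{proof}
Let $\theta\in F_4$ be the semisimple part of $\Fr_\chi$. It is a polynomial in $\Fr_\chi$, so it is algebraic. By Lemma~\ref{lem:jordan}, the vectors
\[
y_n=\sum_j\theta^n(u_j)\circ u_j\qquad(n\ge0)
\]
are algebraic.

The element $\theta$ lies in a maximal torus of $F_4$, so it fixes each member of some frame $f_1,f_2,f_3$. Choose the $u_j$ to consist of the $f_i$ together with orthonormal bases of the Peirce spaces $W_i$. Then \eqref{eq:peirce} gives
\[
y_n=w+\frac12\sum_{i=1}^3\tr(\theta^n\mid W_i)\,(w-f_i).
\]
The simple eigenvalues all occur in $W_1\oplus W_2\oplus W_3$. Any two of these spaces have total dimension $16$, so each $W_i$ has an eigenvalue which occurs in neither of the others. The three sequences $n\mapsto\tr(\theta^n\mid W_i)$ are therefore linearly independent. Hence the vectors $y_n-w$ span the same space as the three vectors $w-f_i$, and so the $f_i$ are algebraic.

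Some power of Frobenius fixes any given algebraic class, so the unipotent part of $\Fr_\chi$ fixes the $f_i$. As $\theta$ fixes them too, so does $\Fr_\chi$.
\end{proof}

\begin{lemma}\label{lem:MW}
The space of Frobenius-invariant algebraic classes in $V_\chi$ has dimension at most $r(\chi)$.
\end{lemma}
\begin{proof}
By averaging, each such class is represented by a divisor $D$ on $F'$ with coefficients in $\Ql$, defined over $\kappa$ and isotypic for $E(\kappa)$. Restrict $D$ to the generic fibre of $F'\to E'$, and push it forward to $C$. The result has degree zero because $\chi\neq1$. We obtain a linear map from such divisors to the $\chi$-part of $J(\kappa(E'))\otimes\Ql$. (The parts for $\chi$ and $\chi^{-1}$ have the same dimension, so conventions do not matter here.)

It suffices to show that $[D]=0$ whenever $D$ maps to zero. In that case $D+\iota^*D$ is linearly equivalent to a vertical divisor. The class of a vertical curve comes from a morphism $\delta_t\to Q$. Since $\Hom(\delta_t,P)=0$, it has no component in $V_\chi$. On the other hand, $\iota$ acts trivially on $V_\chi$, because $P$ is pulled back from $C$. Hence $2[D]=0$.
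\end{proof}

\subsection{Completing the proof of Theorem~\ref{thm:rank}}\label{sub:completing}
A semisimple element of $F_4$ fixes a frame. So for $e>0$, the eigenvalue $1$ of $\Fr_\chi$ has multiplicity at least $3$ on $W_\chi$. When $\rho(\chi)=2$, it has multiplicity exactly $1$ on the complement of $V_\chi$. This proves (1).

For (2), we describe the eigenvalues of almost every element of the compact form of $G_e$.
\begin{itemize}
\item In $E_6$, and in the identity component of $G_3$, there is no eigenvalue $1$ on $V$. Indeed, $V$ has no zero weight.
\item In $F_4$, the eigenvalue $1$ has multiplicity $2$ on $V$. The other $24$ eigenvalues are simple on $W$.
\item An element of a non-identity component of $G_3$ is conjugate to $\tau g$, where $\tau$ is a triality element and $g$ lies in a maximal torus of its fixed group $G_2$. Its eigenvalues on $V$ are the cube roots of the eigenvalues of $g^3$ on an $8$-dimensional representation of $\Spin(8)$. The weights of $G_2$ there are $0$, twice, and the six short roots. So the eigenvalue $1$ has multiplicity $2$ on $V$, and $18$ eigenvalues are simple on $W$.
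\end{itemize}
These properties hold on an open set of full Haar measure. By Theorem~\ref{thm:ST}, a proportion $1-o(1)$ of the characters $\chi$ are good and have $\theta_\chi$ in this set. For these, $r_{\mathrm{an}}(\chi)=\rho(\chi)$.

If $\rho(\chi)=0$, Tate's inequality gives $r(\chi)=0$. If $\rho(\chi)=2$, Proposition~\ref{prop:classes} gives a three-dimensional space of Frobenius-invariant algebraic classes in $W_\chi$. It meets $V_\chi$ in a plane. So $r(\chi)\ge2$ by Lemma~\ref{lem:MW}, and Tate's inequality gives equality. This proves (2).

Finally, the rank of $J(\kappa(E'))$ is $\sum_\chi r(\chi)$, and $r(\chi)\le27$ for all $\chi$. When $e=3$, exactly two thirds of the characters have $\chi(\eta)\ne1$. So (3) follows from (2). \qed

\section{Examples and moments}\label{sec:examples}

We end by showing that all three cases occur. Let $E$ be the elliptic curve $y^2=x^3+9$ over $\mQ$. Its torsion subgroup is generated by $\eta=(0,3)$, of order $3$, so $B=(-2,1)$ has infinite order.

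Take six distinct points $B_1,\dots,B_6\in E(\mQ)$ with sum $\Sigma$. Suppose that $\Sigma\ne0$ and that no three of the points sum to zero. Blowing them up in the plane gives a smooth cubic surface $S$, and the strict transform of $E$ is a plane section. The $27$ lines meet $E$ at the points
\[
B_i,\qquad -B_i-B_j\quad(i<j),\qquad B_i-\Sigma .
\]

\begin{enumerate}
\item Take $B_i=n_iB$ with $(n_i)=(1,2,4,8,16,32)$. The $27$ points are distinct multiples of $B$, ranging from $-62B$ to $32B$. A nontrivial symmetry would have to be $t\mapsto-30B-t$. This sends $16B$ to $-46B$, which is not one of the points. So the pair is admissible with $e=0$.
\item Take $(n_i)=(1,7,9,11,13,19)$. The point $-20B$ occurs three times, and the other $24$ points occur once. So the pair is admissible with $e=1$.
\item Take the six points $B+i\eta$ and $2B+i\eta$, for $i=0,1,2$. Each point $-3B+i\eta$ occurs three times. The other points are $nB+i\eta$ with $n\in\{1,2,-2,-4,-7,-8\}$, and each occurs once. So the pair is admissible with $e=3$.
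\end{enumerate}
In the last two examples the Eckardt points are rational. After moving the origin to one of them, Theorems~\ref{thm:ST} and~\ref{thm:rank} hold with $k=\mQ$.

The normalized trace $a(\chi)=\tr(\theta_\chi\mid V)$ can be read off from point counts. For $\chi\ne1$, the trace formula gives
\[
a(\chi)=\frac1q\sum_{t\in E(\kappa)}\chi(t)\,\#C_t(\kappa)-\sum_{t\text{ Eckardt}}\chi(t).
\]
By Theorem~\ref{thm:ST}, its limiting moments are dimensions of spaces of invariants. The first few are listed in Table~\ref{table}. They follow from the decompositions
\[
27\otimes27=\overline{27}+351+351',\qquad 26\otimes26=1+26+52+273+324
\]
for $E_6$ and $F_4$, and from $8_v\otimes8_v=1+28+35$ and $8_v\otimes8_s=8_c+56$ for $\Spin(8)$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|ccc|c|}
\hline
$e$ & Sato--Tate group & $\deg L$ & $\mE[|a|^2]$ & $\mE[a^3]$ & $\mE[|a|^4]$ & Average rank\\ \hline\hline
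$0$ & $E_6$ & $27$ & $1$ & $1$ & $3$ & $0$\\ \hline
$1$ & $F_4$ & $26$ & $1$ & $1$ & $5$ & $2$\\ \hline
$3$ & $\Spin(8)\rtimes\mZ/3\mZ$ & $24$ & $1$ & $2$ & $15$ & $4/3$\\ \hline
\end{tabular}
\medskip
\caption{Limiting statistics of the twists of $C$}
\label{table}
\end{table}

\end{document}
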